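\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\def\KK{\mathbb{K}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\cox{\mathcal{R}}
\def\Cl{\operatorname{Cl}}
\def\bangle#1{\langle #1 \rangle}

\title[On Cox rings generated in low Rees multiplicity]
{On Cox rings of blown-up weighted projective planes
generated in low Rees multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Hausen, Keicher and Laface determined the blow-ups of
weighted projective planes at a general point whose Cox
ring is generated in Rees multiplicity at most two,
and they computed these rings.
We give a short proof of their result.
It also shows that their nine relations generate a prime
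ideal, as they expected.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\KK$ of characteristic
zero and pairwise coprime positive integers $a,b,c$.
Our subject is the surface $X = X(a,b,c)$ obtained by
blowing up the point $\mathbf{1} = [1,1,1]$ of the
weighted projective plane:
$$
\pi \colon X \ \to \ \PP(a,b,c).
$$
Give the variables of $S = \KK[x,y,z]$ the degrees $a,b,c$,
let $I \subseteq S$ be the homogeneous prime ideal
of~$\mathbf{1}$ and put $J = \bangle{x,y,z}$.
By~\cite[Prop.~5.2]{HKL1}, the Cox ring of~$X$ is
$$
\cox(X)
\ = \
\bigoplus_{\mu \in \ZZ} (I^{\mu} : J^\infty)\, t^{-\mu}
\ \subseteq \
S[t^{\pm 1}],
$$
where $I^\mu = S$ for $\mu \le 0$.
The elements of the summand with index $\mu$ are said
to have \emph{Rees multiplicity}~$\mu$.
For $f \in S_d$, the degree of $ft^{-\mu}$ in
$\Cl(X) = \ZZ^2$ is $(d,-\mu)$.
One calls $X$ a Mori dream surface if $\cox(X)$ is
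finitely generated; this can fail~\cite{GNW,GK}.

We give new proofs of the two structure theorems of
Hausen, Keicher and Laface~\cite[Theorems~1.1 and~1.2]{HKL2}.
The two are separated by the condition
\begin{equation}
\label{star}
\tag{$*$}
a \notin \bangle{b,c},
\qquad
b \notin \bangle{a,c},
\qquad
c \notin \bangle{a,b},
\end{equation}
where $\bangle{b,c} = \ZZ_{\ge 0}b + \ZZ_{\ge 0}c$.
In both statements, the columns of $Q$ are the
$\Cl(X)$-degrees of the variables, so the second row
shows the negatives of their Rees multiplicities.

\begin{theorem}
\label{thm:one}
For $X = X(a,b,c)$, these conditions are equivalent:
\begin{enumerate}
\item
The group $\KK^*$ acts nontrivially on $X$.
\item
Condition~\eqref{star} fails.
\item
Elements of Rees multiplicity at most one generate $\cox(X)$.
\end{enumerate}
For $a \in \bangle{b,c}$, the surface $X$ is a Mori
dream surface with
$$
\cox(X)
\ \cong \
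\KK[T_1, \ldots, T_5] / \bangle{T_4T_5 - T_1^c + T_2^b},
\qquad
Q
\ = \
\left[
\begin{array}{rrrrr}
b & c &  a & bc & 0
\\
0 & 0 & -1 & -1 & 1
\end{array}
\right].
$$
Furthermore, $X$ is toric precisely when $1 \in \{a,b,c\}$.
\end{theorem}

The main result is the one on multiplicity two.

\begin{theorem}
\label{thm:two}
If $a,b,c$ satisfy~\eqref{star}, then these conditions
on $X = X(a,b,c)$ are equivalent:
\begin{enumerate}
\item
Elements of Rees multiplicity at most two generate $\cox(X)$.
\item
Up to a permutation of $a,b,c$, there are integers
$n,m > 0$ with $2a = nb+mc$, $b \ge 3m$ and $c \ge 3n$.
\end{enumerate}
In that case, $p := (c-n)/2$ and $q := (b-m)/2$ are
integers and $X$ is a Mori dream surface with
\begin{align*}
\cox(X)
& \ \cong \
\KK[x,y,z,s_1,\ldots,s_4,t]/I_2,
\\
Q
& \ = \
\left[
\begin{array}{cccccccc}
a & b & c & 2a & \tfrac{b(c+n)}{2} & \tfrac{c(b+m)}{2} & bc & 0
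\\
0 & 0 & 0 & -1 & -1 & -1 & -2 & 1
\end{array}
\right],
\end{align*}
where $I_2$ is the ideal with the nine generators
\begin{align*}
r_1 &= x^2 - y^nz^m - s_1t,
&
r_5 &= y^ps_1 - z^ms_2 - xs_3,
\\
r_2 &= xz^q - y^{p+n} - s_2t,
&
r_6 &= z^qs_1 - xs_2 - y^ns_3,
\\
r_3 &= xy^p - z^{q+m} - s_3t,
&
r_7 &= s_3^2 + y^{p-n}s_1s_2 - z^ms_4,
\\
r_4 &= xy^{p-n}z^{q-m}s_1 - y^ps_2 - z^qs_3 - s_4t,
&
r_8 &= s_2^2 + z^{q-m}s_1s_3 - y^ns_4,
\\
&&
r_9 &= y^{p-n}z^{q-m}s_1^2 - s_2s_3 - xs_4.
\end{align*}
In particular, $I_2$ is prime and equals $I_2 : t^\infty$.
\end{theorem}

In~\cite{HKL2}, the ideal of relations is shown to be
$I_2 : t^\infty$, and the primality of~$I_2$ is stated as
an expectation; we know of no earlier proof of it.
We have corrected a misprint: in the arXiv version
of~\cite{HKL2}, the last term of $r_8$ reads $ys_4$,
which has the wrong degree for $n > 1$.

Here is what becomes simpler.
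For ``(i)$\Rightarrow$(ii)'', we start, as~\cite{HKL2} does,
from two disjoint curves on $X$ and their position relative
to the toric fixed points.
That paper treats the pairs of multiplicities $(1,1)$,
$(1,2)$ and $(2,2)$ separately, and the last one takes
a section with three further cases.
We use one inequality instead: under~\eqref{star},
a homogeneous polynomial containing the monomial $x^l$, $l>0$,
has multiplicity less than $l$ at~$\mathbf{1}$.
This forces one of the curves to have degree $bc$ and
multiplicity two, and leaves a single trinomial to be excluded.
For the converse, we set four variables equal to zero in
$r_1,\ldots,r_9$ and count $2c$ monomials.
The count shows that the candidate ring is a free module
over these four variables, which yields generators and
relations at once.
It replaces the dimension computations and the
generation criterion of~\cite[Section~5]{HKL2}.

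The ring $\cox(X)$ is the extended symbolic Rees algebra
of a space monomial curve, and in this form the subject is older.
Herzog~\cite{He} described the ideal~$I$ by a $2 \times 3$
matrix. Generation in degree at most two was studied
in terms of this matrix by Herzog and Ulrich~\cite{HU};
see also Goto, Nishida and Shimoda~\cite{GNS}.
Counting lengths modulo a variable is a standard technique
there, see~\cite{Hu,GNS}; we apply it to the presentation
of the whole algebra, not to single symbolic powers.
The two disjoint curves go back to Cutkosky's geometric
form~\cite{Cu} of Huneke's criterion~\cite{Hu}.
Recently, Laface and Ugaglia~\cite{LU} characterized
generation in multiplicity one for blow-ups of fake weighted
projective spaces and of projective toric surfaces.
None of these results, and no result of~\cite{HKL2}, is assumed
below. Beyond the description of $\cox(X)$ above, the
proof of Theorem~\ref{thm:two} uses only textbook facts.
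The computer results of~\cite{HKL2} and its application to
$\overline{M}_{0,n}$ are not discussed here.

\tableofcontents

\section{Disjoint curves}
\label{sec:disjoint}

We first fix notation.
For $0 \ne f \in S_d$, let $\mu(f)$ be the order of
vanishing of~$f$ at $(1,1,1) \in \KK^3$.
This is the multiplicity of the curve
$V(f) \subseteq \PP(a,b,c)$ at~$\mathbf{1}$, and
$ft^{-\mu}$ lies in $\cox(X)$ exactly when $\mu \le \mu(f)$.
As $\mu(f) \le d$, assigning to $ft^{-\mu}$ the
\emph{total degree} $2d-\mu$ defines a $\ZZ_{\ge 0}$-grading
of $\cox(X)$ with only the constants in degree zero.

The surface $X$ is projective and $\QQ$-factorial.
Our basis of $\Cl(X)$ consists of the pullback $H$ of the
positive generator of $\Cl(\PP(a,b,c))$ and the exceptional
curve~$E$, which is the divisor of the section $t$. One has
$$
H^2 \ = \ \frac{1}{abc},
\qquad
H \cdot E \ = \ 0,
\qquad
E^2 \ = \ -1.
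$$
The divisor of the section $ft^{-\mu(f)}$ is the strict
transform of $V(f)$; its class is $dH - \mu(f)E$.

The following lemma is the only part of the theory of
orthogonal pairs~\cite[Section~2]{HKL2} that we need.

\begin{lemma}
\label{lem:disjoint}
Suppose that $\cox(X)$ is generated in Rees multiplicity
at most~$r$. Then there are homogeneous $f,g \in S$ with
$1 \le \mu(f),\mu(g) \le r$ such that $V(f)$ and $V(g)$
meet only in~$\mathbf{1}$ and
\begin{equation}
\label{eq:bezout}
\deg(f) \deg(g) \ = \ \mu(f)\mu(g) \, abc.
\end{equation}
\end{lemma}

\begin{proof}
Each ideal $I^\mu : J^\infty$ is finitely generated.
So $\cox(X)$ has a finite irredundant system of generators
$t, f_1t^{-\mu_1}, \ldots, f_kt^{-\mu_k}$ with
$f_i \in S_{d_i}$, $d_i > 0$ and $\mu_i \le r$.
No generator is a product of two elements of smaller total
degree. Hence $\mu_i = \mu(f_i)$, and the $f_i$ are irreducible.
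They are pairwise non-associated, so the strict transforms $C_i$
of the $V(f_i)$ are distinct irreducible curves.
At least two of the $\mu_i$ are positive, as $I$ is not
contained in a proper principal ideal.
Number the generators such that
$$
\mu_1/d_1 \ \ge \ \mu_2/d_2 \ \ge \ \cdots \ \ge \ \mu_k/d_k .
$$
Then $C_1$ and $E$ span the effective cone and
$C_2 \cdot E = \mu_2 > 0$.

Suppose $C_2 \cdot C_1 > 0$. For large $N$, the divisor
$D = NC_2 - E$ is then positive on $C_1$ and on $E$,
hence ample by Kleiman's criterion.
But $D$ has class $dH - \mu E$ with $\mu/d > \mu_2/d_2$.
So every monomial in the generators whose degree is a
positive multiple of $D$ involves $f_1t^{-\mu_1}$.
Thus $C_1$ lies in the base locus of all positive multiples
of $D$, which is absurd.
Therefore $C_1 \cdot C_2 = 0$, the two curves are disjoint,
and $f_1,f_2$ are as required.
\end{proof}

\begin{proposition}
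\label{prop:degrees}
Assume~\eqref{star}, and let $\cox(X)$ be generated in Rees
multiplicity at most $r \le 2$. Then $r = 2$ and, after
permuting $a,b,c$, there are
\begin{enumerate}
\item
a polynomial $g \in S_{bc}$ with $\mu(g) = 2$,
\item
a homogeneous polynomial $f$ with $\mu(f) \in \{1,2\}$
in which $x^{2\mu(f)}$ occurs.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $f,g$ from Lemma~\ref{lem:disjoint}.
By~\eqref{star}, the weights are distinct and at least three:
if one were two, the other two would differ by a multiple of it.
As $f$ and $g$ vanish at $\mathbf{1}$, each has at least two
monomials, and so has degree greater than four.
By~\eqref{eq:bezout}, both degrees are then less than $abc$.
In particular, neither polynomial contains pure powers of
all three variables.

On the other hand, none of $[1,0,0]$, $[0,1,0]$, $[0,0,1]$
is a common zero of $f$ and $g$, so each variable has a pure
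power in $f$ or in~$g$.
After renaming, $g$ contains powers of $y$ and of $z$,
and $f$ contains a power $x^l$.
Thus $\deg(g) = kbc$ with $k \in \ZZ_{>0}$ and $\deg(f) = la$,
and~\eqref{eq:bezout} becomes
$$
kl \ = \ \mu(f)\mu(g).
$$
The derivative $\partial_x^{\,l-1} f$ is a non-zero element
of $S_a$, and $S_a = \KK x$ by~\eqref{star}.
So it does not vanish at $(1,1,1)$, which means $\mu(f) < l$.
It follows that $k < \mu(g) \le r \le 2$.
Hence $k=1$, $\mu(g) = r = 2$ and $l = 2\mu(f)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:one}}

In both theorems, the Cox ring is recognized by the following
standard observation; compare~\cite[Prop.~1.1]{LU}.

\begin{lemma}
\label{lem:generate}
Let $A \subseteq \cox(X)$ be a subalgebra containing
$S$, $t$ and $It^{-1}$. If $A$ is free as a
$\KK[z,t]$-module, then $A = \cox(X)$.
\end{lemma}

\begin{proof}
Let $\mu > 0$ and $f \in I^\mu : J^\infty$.
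Then $z^kf \in I^\mu \subseteq t^\mu A$ for some~$k$.
Writing $f \in A$ in a basis over $\KK[z,t]$, we see
that $t^\mu$ divides all its coefficients.
So $ft^{-\mu} \in A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The implication ``(iii)$\Rightarrow$(ii)'' is contained in
Proposition~\ref{prop:degrees}.

For ``(i)$\Rightarrow$(ii)'' we argue as in~\cite{HKL2}.
A $\KK^*$-action on $X$ preserves the negative curve $E$ and
descends to an action on $\PP(a,b,c)$ fixing~$\mathbf{1}$.
By~\cite[Section~4]{Co}, the identity component of the
automorphism group of $\PP(a,b,c)$ is induced by graded
automorphisms of $S$. Under~\eqref{star} these are diagonal,
and a diagonal automorphism of $\PP(a,b,c)$
fixing~$\mathbf{1}$ is the identity.

Now assume~(ii), say $a = nb+mc$ with $n,m \ge 0$, and set
$f_1 = x-y^nz^m$ and $f_2 = y^c-z^b$.
Then $S = \KK[f_1,y,z]$. Scaling the coordinate $f_1$
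fixes~$\mathbf{1}$, which gives~(i).
The ideal $\bangle{f_1,f_2} \subseteq I$ is prime of height
two, so it equals $I$. Consider
$$
\KK[T_1,\ldots,T_5]/\bangle{T_4T_5-T_1^c+T_2^b}
\ \to \ \cox(X),
$$
sending $T_1,\ldots,T_5$ to $y,z,f_1t^{-1},f_2t^{-1},t$.
Inverting $T_5$ turns this into an isomorphism onto $S[t^{\pm 1}]$.
The source is free over $\KK[T_2,\ldots,T_5]$, so the map is
injective, and Lemma~\ref{lem:generate} shows that it
is surjective. This gives the presentation and~(iii).

If $X$ is toric, then~(i) holds and we may assume
$a \in \bangle{b,c}$. Moreover, $\cox(X)$ is a polynomial
ring~\cite{Co}, so the above hypersurface is smooth at the origin,
and $b=1$ or $c=1$. Conversely, if for instance $c=1$, then
$\mathbf{1}$ is a toric fixed point for the coordinates
$x-z^a$, $y-z^b$, $z$, and $X$ is toric.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}

We will use that every integer $d$ satisfies
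\begin{equation}
\label{eq:monoid}
d \notin \bangle{b,c}
\quad \Longrightarrow \quad
bc - d \in \bangle{b,c}.
\end{equation}
Indeed, write $d = ib - jc$ with $0 \le i < c$;
then $j > 0$ and $bc-d = (c-i)b + jc$.
The next two lemmas are short forms of computations
in~\cite[Sections~4 and~5]{HKL2}.

\begin{lemma}
\label{lem:quartic}
Suppose $a, 2a \notin \bangle{b,c}$.
If $x^4$ occurs in $f \in S_{4a}$, then $\mu(f) \le 1$.
\end{lemma}

\begin{proof}
There are no monomials in $y,z$ of degree $a$ or $2a$.
For $d = 3a,4a$, there is at most one of degree~$d$:
of two such monomials, one would be divisible by $y^c$,
and~\eqref{eq:monoid} would give
$d-2a = (d-bc) + (bc-2a) \in \bangle{b,c}$.
So, up to a scalar,
$$
f \ = \ x^4 + \alpha xy^iz^j + \beta y^kz^l,
\qquad \alpha,\beta \in \KK.
$$
If $f$ and its first derivatives vanish at $(1,1,1)$, then
$\alpha = -4$, $\beta = 3$, $4i = 3k$ and $4j = 3l$.
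Thus $4$ divides $k$ and $l$, and $4a = kb+lc$ contradicts
$a \notin \bangle{b,c}$.
\end{proof}

\begin{lemma}
\label{lem:monomials}
Suppose $2a = nb+mc$ with $n,m \in \ZZ_{>0}$.
If a monomial $x^ky^iz^j$ with $k > 0$ has degree $bc$, then
$c = kn+2i$, $b = km+2j$, and $k$ is odd.
\end{lemma}

\begin{proof}
We have $(kn+2i)b + (km+2j)c = 2bc$. Since $b$ and $c$ are
coprime, both summands are positive multiples of $bc$, hence equal
to $bc$. An even $k$ would make both $b$ and $c$ even.
\end{proof}

The last ingredient is a form of Nakayama's lemma.

\begin{lemma}
\label{lem:count}
Let $P$ be a polynomial ring over $\KK$ in variables of
positive degree, $P_+$ the ideal they generate, and $M$ a
$\ZZ_{\ge 0}$-graded $P$-module with $\dim_\KK M/P_+M \le e$.
If a $P$-linear map $\psi \colon M \to N$ has an image of
rank $e$, then $M$ is free and $\psi$ is injective.
\end{lemma}

\begin{proof}
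By induction on the degree, homogeneous lifts of a basis of
$M/P_+M$ generate $M$. So there is a surjection $P^e \to M$.
The kernel of the composite $P^e \to N$ is torsion free of rank
zero, hence trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We begin with ``(i)$\Rightarrow$(ii)''.
Take $f,g$ from Proposition~\ref{prop:degrees}.
If $\mu(f) = 1$, then $f$ has a monomial besides $x^2$,
and by~\eqref{star} this monomial does not involve $x$.
So $2a \in \bangle{b,c}$. If $\mu(f) = 2$, the same follows from
Lemma~\ref{lem:quartic}.
Write $2a = nb+mc$ with $n,m \ge 0$.
Both $n$ and $m$ are positive, because $b,c \ge 3$ are coprime to~$a$.

The monomials of degree $bc$ in $y,z$ are $y^c$ and $z^b$, and no
non-zero combination of them is singular at $(1,1,1)$.
Hence $\partial_x g \ne 0$. As $\partial_x g$ vanishes at $(1,1,1)$,
at least two monomials of $g$ are divisible by $x$.
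By Lemma~\ref{lem:monomials}, their exponents of $x$ are odd and
distinct. So one of them is at least three, and the same lemma gives
$c \ge 3n$ and $b \ge 3m$.

Now assume~(ii). We establish the presentation of $\cox(X)$ in three
steps; it implies~(i) and all remaining assertions.

\medskip
\noindent
\emph{Step 1: the relations hold.}
By~\eqref{star} and~\eqref{eq:monoid}, there is a monomial
$xy^pz^q$ of degree $bc$. Lemma~\ref{lem:monomials} gives
$c = n+2p$ and $b = m+2q$. So $p,q$ are the numbers in the theorem,
and~(ii) says $p \ge n$ and $q \ge m$.
Abbreviate $Y = y^n$, $Z = z^m$, $u = y^{p-n}$, $v = z^{q-m}$
and, following~\cite{HKL2}, set
\begin{gather*}
f_1 = x^2 - YZ,
\qquad
f_2 = vxZ - uY^2,
\qquad
f_3 = uxY - vZ^2,
\\
f_4 = uvxf_1 - uYf_2 - vZf_3 = uvx^3 - 3uvxYZ + u^2Y^3 + v^2Z^3.
\end{gather*}
These are homogeneous elements of $I$, of degrees
$2a$, $(p+n)b$, $(q+m)c$ and $bc$. Multiplying out, one finds
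$$
uYf_1 = Zf_2 + xf_3,
\qquad
f_3^2 + uf_1f_2 = Zf_4,
\qquad
uvf_1^2 - f_2f_3 = xf_4 .
$$
The last identity shows $\mu(f_4) \ge 2$.
Substitute $s_i = f_it^{-1}$ for $i \le 3$ and $s_4 = f_4t^{-2}$.
Then $r_1,\ldots,r_4$ vanish by definition, and $r_5,r_7,r_9$
vanish by the three identities. Exchanging $(u,Y)$ with $(v,Z)$
swaps $f_2,f_3$ and fixes $f_1,f_4$, so $r_6,r_8$ vanish too.
The $r_i$ are homogeneous with respect to $Q$, and we get a
graded homomorphism
$$
\psi \colon \
A := \KK[x,y,z,s_1,\ldots,s_4,t]/I_2 \ \to \ \cox(X).
$$

\medskip
\noindent
\emph{Step 2: $f_1,f_2,f_3$ generate $I$.}
For $M = S/\bangle{f_1,f_2,f_3}$, the quotient
$$
M/zM \ = \ \KK[x,y]/\bangle{x^2,\, y^{p+n},\, xy^p}
$$
has dimension $2p+n = c$.
The ring $S/I \cong \KK[\xi^a,\xi^b,\xi^c]$ has rank
$[\KK(\xi):\KK(\xi^c)] = c$ over $\KK[z]$.
By Lemma~\ref{lem:count}, the surjection $M \to S/I$ is injective.

\medskip
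\noindent
\emph{Step 3: $\psi$ is bijective.}
View $A$ as a module over the polynomial ring
$P = \KK[z,s_1,s_4,t]$, both graded by total degree.
Modulo $P_+$ and up to sign, $r_1, \ldots, r_9$ become
$$
x^2, \quad y^{p+n}, \quad xy^p, \quad y^ps_2, \quad
xs_3, \quad xs_2+y^ns_3, \quad s_3^2, \quad s_2^2, \quad s_2s_3 .
$$
So $A/P_+A$ is generated as a $\KK[y]$-module by $1,x,s_2,s_3$.
These elements are annihilated by $y^{p+n},y^p,y^p,y^{p+n}$
respectively, whence
$$
\dim_\KK A/P_+A \ \le \ 4p+2n \ = \ 2c .
$$
On the other hand, the ideal
$\bangle{z,f_1,f_4} = \bangle{z,x^2,y^c}$ has colength $2c$ in $S$.
Thus $z,f_1,f_4$ form a homogeneous system of parameters of the
polynomial ring $S$. They are therefore algebraically independent,
and $S$ is free of rank $2c$ over $\KK[z,f_1,f_4]$.
It follows that $\psi(A)_t = S[t^{\pm 1}]$ has rank $2c$ over
$P_t \cong \KK[z,f_1,f_4,t^{\pm 1}]$, so $\psi(A)$ has rank $2c$
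over~$P$.

By Lemma~\ref{lem:count}, the map $\psi$ is injective and $A$ is
free over $P$, hence over $\KK[z,t]$.
The image of $\psi$ contains $S$ and $t$, and by Step~2 it
contains $It^{-1}$. Lemma~\ref{lem:generate} now gives
$\psi(A) = \cox(X)$.
\end{proof}

\end{document}
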